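\documentclass[twoside,11pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\rad}{{\rm rad\,}}
\newcommand{\supp}{{\rm supp\,}}
\newcommand{\eps}{\varepsilon}
\newcommand{\UC}{\mathcal C}
\newcommand{\AC}{\mathcal L}

\title[The radical and uniformly conservative actions]{The radical of $\ell^1(G)^{**}$ and uniformly conservative actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Amenable group, invariant mean, nonsingular action, conservative action, Banach algebra, Arens product, Jacobson radical}


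\subjclass[2020]{43A20 (primary); 43A07, 37A40, 46H10 (secondary)}

\begin{document}

\begin{abstract}
Let $G$ be a countably infinite group. We prove that $(\rad \ell^1(G)^{**})^{\Box 2} = \{0\}$ if and only if $G$ is amenable and every uniformly conservative nonsingular action of $G$ preserves an equivalent probability measure. In that case we identify the radical. This completely answers, for countable groups, a question that goes back to Dales and Lau. The proof rests on a theorem about an arbitrary countably infinite amenable group: the uniformly conservative measures on $\beta G$ form an ideal of $\ell^1(G)^{**}$ with semisimple quotient, and the radical contains an isometric copy of this ideal. For linear groups we turn our criterion into an algebraic classification.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $G$ be a countably infinite group, and give $\ell^1(G)^{**}$ the first Arens product. In this article we determine exactly when the Jacobson radical of this algebra has square zero. The answer is a rigidity property of the nonsingular actions of $G$. It comes out of a general theorem which bounds the radical from above and from below for every amenable $G$.

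The link with ergodic theory is the identification of $\ell^1(G)^{**}$ with the space of measures on the Stone--\v{C}ech compactification $\beta G$, which allows us to ask how recurrent an element of $\ell^1(G)^{**}$ is. Suppose that $G$ acts on a measurable space $X$, and let $\mu$ be a finite positive measure on $X$. For a finite set $F \subset G$ containing the identity, put
$$c_F(\mu) = \int_X \frac{d\mu}{d\big(\sum_{g \in F} g\mu\big)} \, d\mu .$$
This decreases as $F$ grows. When $\mu$ is quasi-invariant, $\inf_F c_F(\mu) = 0$ if and only if $\sum_{g \in G} d(g\mu)/d\mu = \infty$ almost everywhere, which is Hopf's criterion for the action to be conservative. We shall need this to hold uniformly over the translates of $\mu$.

\begin{definition}\label{1.1}
The measure $\mu$ is \textit{uniformly conservative} if
$$\inf_F \, \sup_{h \in G} \, c_F(h\mu) = 0,$$
and a complex measure $\Gamma$ is uniformly conservative if $|\Gamma|$ is. We call $G$ \textit{conservatively rigid} if, whenever $G$ acts nonsingularly on a probability space $(X,\mu)$ and $\mu$ is uniformly conservative, there is an invariant probability measure equivalent to $\mu$.
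\end{definition}

Since $c_F(h\mu) = c_{h^{-1}Fh}(\mu)$, for an abelian group uniform conservativity is just conservativity. For the action on a coset space $G/H$ it says that no finite subgroup is a limit of conjugates of $H$. It is thus a measurable relative of the notion of a confined subgroup, due to Hartley and Zalesskii \cite{HZ}. (A different strengthening of conservativity is studied in \cite{GHL}.) Our first main result is the following.

\begin{theorem}\label{1.2}
Let $G$ be a countably infinite group. Then the following are equivalent:
\begin{enumerate}
\item[\rm (1)] $(\rad \ell^1(G)^{**})^{\Box 2} = \{0\}$;
\item[\rm (2)] $G$ is amenable and conservatively rigid;
\item[\rm (3)] $G$ is amenable, and $\rad \ell^1(G)^{**}$ consists precisely of the measures on $\beta G$ that are absolutely continuous with respect to some invariant mean and annihilate the almost periodic functions.
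\end{enumerate}
\end{theorem}

We now describe the history of the problem. Civin and Yood \cite{CY} noticed that the difference of two invariant means lies in the radical, and Granirer \cite{Gra} showed that the radical is non-separable for every infinite amenable group. The radical elements in these papers have square zero, and Dales and Lau asked whether the whole radical always does \cite[Chapter 14, Question 3]{DL}. White gave the counterexample $\Z^2$ in \cite{W1}. In \cite{W2} he proved that the radical is not nilpotent for amenable branch groups, and that an amenable just infinite group whose radical has square zero must be hereditarily just infinite. He left open whether any infinite group has this property, and whether $\Z$ does.

Two things have been missing. One is a source of radical elements other than invariant means on subgroups; see \cite[Section 3]{W3}. The other is a method of showing that the radical is small. Our second theorem supplies both. Write $\UC(G)$ for the set of uniformly conservative measures in $\ell^1(G)^{**}$.

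\begin{theorem}\label{1.3}
Let $G$ be a countably infinite amenable group.
\begin{enumerate}
\item[\rm (i)] The set $\UC(G)$ is a closed ideal of $\ell^1(G)^{**}$, and $\ell^1(G)^{**}/\UC(G)$ is semisimple.
\item[\rm (ii)] There exists $\Theta \in \ell^1(G)^{**}$ such that $\Psi \mapsto \Psi \Box \Theta$ is an isometry, and such that $\Psi \Box \Theta$ lies in the radical if and only if $\Psi \in \UC(G)$.
\end{enumerate}
In particular
$$\UC(G) \Box \Theta \subset \rad \ell^1(G)^{**} \subset \UC(G).$$
\end{theorem}

For instance, every element of $\rad \ell^1(\Z)^{**}$ is a conservative measure on $\beta\Z$, and every conservative measure gives rise to a radical element of the same norm. We shall also deduce that the radical of $\ell^1(G)^{**}$ is never weak*-closed when $G$ is countably infinite and amenable (Corollary \ref{4.3}).

The remaining theorems show how the criterion is applied. The first extends \cite[Theorem 1.3]{W2} from subnormal subgroups to confined subgroups and to invariant random subgroups in the sense of \cite{AGV}, and needs no hypothesis that $G$ be just infinite.

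\begin{theorem}\label{1.4}
Let $G$ be a countably infinite group with $(\rad \ell^1(G)^{**})^{\Box 2} = \{0\}$. Then
\begin{enumerate}
\item[\rm (i)] each subgroup of infinite index has a sequence of conjugates converging to a finite subgroup;
\item[\rm (ii)] in each measure-preserving action of $G$ on a standard probability space, almost every point has a finite orbit or a finite stabiliser;
\item[\rm (iii)] the FC-centre $\Delta$ of $G$ is finite, and $G/\Delta$ is hereditarily just infinite.
\end{enumerate}
\end{theorem}

By (iii) the square of the radical is non-zero for $\Z$. By (ii) it is non-zero for the finitary alternating group, which is simple, as we see by letting it act on $\{0,1\}^\N$.

\begin{theorem}\label{1.5}
Let $G$ be a countably infinite linear group over a field. Then we have $(\rad \ell^1(G)^{**})^{\Box 2} = \{0\}$ if and only if there are subgroups $N \lhd H \leq G$ such that $N$ is finite, $[G:H]<\infty$, and $H/N$ is a simple group of Lie type over an infinite locally finite field.
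\end{theorem}

We do not treat uncountable groups, and we do not determine the index of nilpotence of the radical when it exceeds $2$. Nor do we decide whether an infinite finitely-generated group can satisfy the conditions of Theorem \ref{1.2}.

Section 2 contains notation and two preliminary lemmas. In Section 3 we study uniformly conservative measures and construct $\Theta$. Theorem \ref{1.3} is proved in Section 4 and Theorem \ref{1.2} in Section 5. Section 6 is concerned with Theorems \ref{1.4} and \ref{1.5}.

\section{Background and Notation}
\subsection{Group Theory}
Throughout, $G$ is a countably infinite group with identity $e$, and $F_1 \subset F_2 \subset \cdots$ are finite sets containing $e$ whose union is $G$. When $G$ is amenable we also fix a two-sided F{\o}lner sequence $(S_n)$. The \textit{FC-centre} of $G$ is the subgroup of elements with finite conjugacy class. An infinite group is \textit{hereditarily just infinite} if each of its non-trivial subnormal subgroups has finite index. Convergence of subgroups means pointwise convergence of their characteristic functions. We shall use Neumann's lemma \cite{N}, which says that a group is not covered by finitely many cosets of subgroups of infinite index.

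If $G$ acts on a measurable space and $\Gamma$ is a complex measure, then $g\Gamma$ is the push-forward of $\Gamma$ by $g$, and $y\Gamma = \sum_g y(g)\, g\Gamma$ for $y \in \ell^1(G)$. We abbreviate $y * \delta_g$ to $yg$.

\subsection{Arens Products and Banach Algebras}
We denote spectral radius by $r$. The following facts about the radical of a unital Banach algebra can be found in \cite[Section 1.5]{D}: it contains every nilpotent one-sided ideal; a surjective homomorphism maps it into the radical; and adding a radical element does not change the spectrum.

From now on $A = \ell^1(G)^{**}$, identified with the space of complex regular Borel measures on $\beta G$. For $U \subset G$, we write $\Phi(U)$ for the measure of the closure of $U$ in $\beta G$. For $\Phi, \Psi \in A$ and $f \in \ell^\infty(G)$ the first Arens product is given by
$$(\Phi \cdot f)(g) = \langle g\Phi, f \rangle, \qquad \langle \Psi \Box \Phi, f \rangle = \langle \Psi, \Phi \cdot f \rangle .$$
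The first formula makes $\ell^\infty(G)$ a left $A$-module. For $y \in \ell^1(G)$ we have $y \Box \Phi = y\Phi$ and $\langle y, \Phi \cdot f \rangle = \langle y\Phi, f \rangle$. The maps $\Psi \mapsto \Psi \Box \Phi$ and $\Psi \mapsto y\Psi$ are weak*-continuous, so central elements of $\ell^1(G)$ are central in $A$.

\begin{lemma}\label{2.1}
Let $f, w \in \ell^\infty(G)$ and $\eps \geq 0$, and suppose that
$$|\langle y, w \rangle| \leq \sup_{k \in G} |\langle yk, f \rangle| + \eps\|y\| \qquad (y \in \ell^1(G)).$$
Then $\|w - \Psi \cdot f\| \leq \eps$ for some $\Psi \in A$ with $\|\Psi\| \leq 1$.
\end{lemma}

\begin{proof}
The set $\{\Psi \cdot f + v : \|\Psi\| \leq 1, \ \|v\| \leq \eps\}$ is absolutely convex and weak*-compact. Taking $\Psi = \delta_k$ shows that no $y \in \ell^1(G)$ separates $w$ from it.
\end{proof}

\subsection{Invariant Means}
A \textit{mean} is a probability measure in $A$, and \textit{invariant} means left-invariant. Suppose that $G$ is amenable. Let $\AC(G)$ be the set of elements of $A$ that are absolutely continuous with respect to some invariant mean. We call $\Gamma \in A$ \textit{singular} if it is singular to every invariant mean. The singular elements form a left-translation-invariant subspace, which contains $\delta_e$ because $G$ is infinite.

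Each $\Gamma \in A$ is the sum of an element of $\AC(G)$ and a singular element. Indeed, countable convex combinations of invariant means are invariant means. Hence there is an invariant mean for which the absolutely continuous part of $\Gamma$ has the largest possible norm, and the remaining part is then singular.

For $U \subset G$, let $d(U)$ be the supremum of $m(U)$ over all invariant means $m$. The function $d$ is monotone and subadditive.

\begin{lemma}\label{2.2}
Let $G$ be amenable.
\begin{enumerate}
\item[\rm (i)] For $U \subset G$ and $g \in G$ we have
$$\limsup_{n \to \infty} \, \sup_\nu \frac{1}{|S_n|} \sum_{s \in S_n} (gs\nu)(U) \leq d(U),$$
where $\nu$ ranges over all means.
\item[\rm (ii)] If $\nu \in A$ is singular and $\eps>0$, then there exists $U \subset G$ with $d(U)<\eps$ and $|\nu|(G \setminus U)<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For any means $\nu_n$, every weak*-cluster point of $|S_n|^{-1}\sum_{s \in S_n} gs\nu_n$ is an invariant mean.

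(ii) Let $\mathcal F$ be the convex set of functions $f \colon G \to [0,1]$ with $\langle |\nu|, 1-f \rangle < \eps/2$. By singularity and regularity, $\inf_{f \in \mathcal F} \langle m, f \rangle = 0$ for each invariant mean $m$. The invariant means form a weak*-compact convex set, so the minimax theorem gives $f \in \mathcal F$ with $\langle m, f \rangle \leq \eps/3$ for all of them. Take $U = \{f \geq 1/2\}$.
\end{proof}

\section{Uniformly Conservative Measures}
\noindent
In this section $G$ is amenable. We first express uniform conservativity through a sequence of seminorms.

Let $G$ act on a measurable space $X$, let $\Gamma$ be a complex measure on $X$, and let $S \subset G$ be finite and non-empty. Define
$$q_S(\Gamma) = \frac{1}{|S|} \int_X \Big( \sum_{s \in S} \Big| \frac{d(s\Gamma)}{d\lambda} \Big|^2 \Big)^{1/2} d\lambda, \qquad
\rho_S(\Gamma) = \frac{1}{|S|} \, \E \Big\| \sum_{s \in S} \sigma_s \, s\Gamma \Big\| .$$
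Here $\lambda$ is any positive measure with respect to which each $s\Gamma$ is absolutely continuous, and $\E$ is the average over all $\sigma \in \{\pm 1\}^S$. The quantity $q_S(\Gamma)$ depends only on $|\Gamma|$, and increases with it. Khintchine's inequality gives
\begin{equation}\label{eq3.1}
\tfrac12 q_S(\Gamma) \leq \rho_S(\Gamma) \leq q_S(\Gamma) \leq \|\Gamma\| .
\end{equation}
Finally, set
$$Q_n(\Gamma) = \sup_{h \in G} \rho_{S_n}(h\Gamma).$$
If $T$ is a bounded $G$-equivariant linear map between spaces of measures, then clearly
\begin{equation}\label{eq3.2}
\rho_S(T\Gamma) \leq \|T\| \rho_S(\Gamma), \qquad Q_n(T\Gamma) \leq \|T\| Q_n(\Gamma).
\end{equation}

\begin{lemma}\label{3.1}
Let $\Gamma$ be a complex measure on $X$, and let $\mu = |\Gamma|$.
\begin{enumerate}
\item[\rm (i)] For each finite non-empty $S \subset G$ we have $c_{S^{-1}S}(\mu) \leq q_S(\mu)$.
\item[\rm (ii)] The measure $\Gamma$ is uniformly conservative if and only if $Q_n(\Gamma) \to 0$.
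\end{enumerate}
\end{lemma}

\begin{proof}
Take $\lambda = \sum_{s \in S} s\mu$ and $p_s = d(s\mu)/d\lambda$. Then $\sum_s p_s^2 \leq 1$, and
$$\int p_s^2 \, d\lambda = \int p_s \, d(s\mu) = c_{s^{-1}S}(\mu).$$
Since $\|\lambda\| = |S|\|\mu\|$, the Cauchy--Schwarz inequality gives the last of the inequalities
$$c_{S^{-1}S}(\mu) \leq \frac{1}{|S|} \sum_{s \in S} c_{s^{-1}S}(\mu) \leq q_S(\mu) \leq \Big( \frac{\|\mu\|}{|S|} \sum_{s \in S} c_{s^{-1}S}(\mu) \Big)^{1/2}.$$
This proves (i). Applied to each $h\mu$, and combined with \eqref{eq3.1}, it also shows that $Q_n(\Gamma) \to 0$ implies uniform conservativity.

Conversely, suppose that $\sup_h c_F(h\mu) \leq \eps$. If $sF \subset S_n$, then $c_{s^{-1}S_n}(h\mu) \leq \eps$ for every $h$, and the proportion of $s \in S_n$ with this property tends to $1$. For the other $s$ we have $c_{s^{-1}S_n}(h\mu) \leq \|\mu\|$. Hence $\limsup_n Q_n(\Gamma) \leq (\eps\|\mu\|)^{1/2}$.
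\end{proof}

\begin{corollary}\label{3.2}
\begin{enumerate}
\item[\rm (i)] The uniformly conservative measures on $X$ form a norm-closed, $G$-invariant linear space. This space contains every finite invariant measure, and with $\Gamma$ it contains every measure that is absolutely continuous with respect to $|\Gamma|$.
\item[\rm (ii)] The set $\UC(G)$ is a closed ideal of $A$ containing $\AC(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The $Q_n$ are invariant seminorms dominated by the norm. If $|\Gamma'| \leq M|\Gamma|$, then $Q_n(\Gamma') \leq 2M Q_n(\Gamma)$ by \eqref{eq3.1}, and such measures $\Gamma'$ are dense in $L^1(|\Gamma|)$. For an invariant measure $\mu \geq 0$ we have $c_F(\mu) = \|\mu\|/|F|$.

(ii) Right multiplication is equivariant, so $\UC(G)$ is a right ideal by \eqref{eq3.2}. The seminorm $\Psi \mapsto \rho_{S_n}(h(\Psi \Box \Gamma))$ is weak*-lower semicontinuous, and is at most $Q_n(\Gamma)$ at each $\delta_k$ with $k \in G$. By Goldstine's theorem $Q_n(\Psi \Box \Gamma) \leq \|\Psi\| Q_n(\Gamma)$, so $\UC(G)$ is a left ideal too. The rest follows from (i).
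\end{proof}

Two consequences of part (i) will be used repeatedly. First, enumerate $G$ as $(g_n)$. If $\mu \neq 0$ is positive and uniformly conservative, then the normalisation of $\sum_n 2^{-n} g_n\mu$ is a uniformly conservative quasi-invariant probability measure. Secondly, suppose that $G$ is not conservatively rigid. Take an action witnessing this, and delete the essentially largest invariant set that carries an equivalent finite invariant measure. This leaves a nonsingular action on a probability space $(X,\mu)$ such that
\begin{equation}\label{eq3.3}
\text{$\mu$ is uniformly conservative, and $L^1(\mu)$ contains no non-zero invariant measure.}
\end{equation}

We now construct the element $\Theta$. Random signs along F{\o}lner sets make it annihilate $\UC(G)$. Spreading these sets far apart, as in the usual constructions of right cancellable elements of $\beta G$ (see \cite[Chapter 8]{HS}), makes right multiplication by it isometric.

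\begin{proposition}\label{3.3}
There exists $\Theta \in A$ with $\|\Theta\| = 1$ such that
\begin{enumerate}
\item[\rm (i)] each $w \in \ell^\infty(G)$ equals $\Theta \cdot f$ for some $f$ with $\|f\| \leq \|w\|$, so that $\|\Psi \Box \Theta\| = \|\Psi\|$ for all $\Psi \in A$;
\item[\rm (ii)] $\Theta \Box \UC(G) = \{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K_n$ be the union of the finite conjugacy classes that meet $F_n^{-1}F_n$. This is a finite symmetric set containing $e$. For $n, m \in \N$, greedy colouring gives a partition of $S_m$ into sets $S_{n,m,j}$ $(1 \leq j \leq |K_n|)$, some possibly empty, such that $s's^{-1} \notin K_n$ whenever $s \neq s'$ lie in the same part.

Enumerate the quadruples $(n,m,j,\sigma)$ with $1 \leq j \leq |K_n|$ and $\sigma \in \{\pm 1\}^{S_m}$. For each in turn we choose $t = t(n,m,j,\sigma) \in G$ such that the sets $F_n ts$ $(s \in S_{n,m,j})$ are disjoint from each other and from all the sets obtained at earlier stages. To see that this is possible, note that the second requirement excludes finitely many $t$. The first excludes those $t$ for which $ts's^{-1}t^{-1} \in F_n^{-1}F_n$ for some distinct $s, s' \in S_{n,m,j}$. If such a $t$ exists, then $s's^{-1}$ has an infinite conjugacy class, because it is not in $K_n$. Thus the excluded elements lie in finitely many cosets of subgroups of infinite index, and Neumann's lemma applies.

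Define
$$\theta_{n,m} = \frac{1}{|S_m|} \, \E \sum_{j} \sum_{s \in S_{n,m,j}} \sigma_s \, \delta_{t(n,m,j,\sigma)s}, \qquad \Theta = \lim_{n \to \mathcal U} \lim_{m \to \mathcal U} \theta_{n,m},$$
where $\mathcal U$ is a free ultrafilter on $\N$ and the limits are weak*-limits. The points $t(n,m,j,\sigma)s$ are all distinct, so $\|\theta_{n,m}\| = 1$.

(i) Put $f(gx) = \operatorname{sgn}(\theta_{n,m}(x))\, w(g)$ whenever $g \in F_n$ and $x \in \supp \theta_{n,m}$, and put $f = 0$ elsewhere. This is well defined, by disjointness. We have $\langle g\theta_{n,m}, f \rangle = w(g)$ for $g \in F_n$, whence $\Theta \cdot f = w$. Therefore $\langle \Psi \Box \Theta, f \rangle = \langle \Psi, w \rangle$, and the statement about norms follows.

(ii) Let $\Gamma \in \UC(G)$. Left translations are isometries, and omitting terms from a sum with independent random signs does not increase its expected norm. Hence
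$$\|\theta_{n,m}\Gamma\| \leq \frac{1}{|S_m|} \sum_j \E \Big\| \sum_{s \in S_{n,m,j}} \sigma_s \, s\Gamma \Big\| \leq |K_n| \, Q_m(\Gamma).$$
For fixed $n$ this tends to $0$ as $m \to \infty$, and so $\Theta \Box \Gamma = 0$.
\end{proof}

\section{Semisimplicity of $\ell^1(G)^{**}/\UC(G)$}
\noindent
We continue to assume that $G$ is amenable. For $\Gamma \in A$ define a seminorm on $\ell^1(G)$ by
$$p_\Gamma(y) = \limsup_{m \to \infty} \, \sup_{k \in G} \frac{1}{|S_m|} \sum_{s \in S_m} \|ysk\Gamma\| .$$
We have $p_\Gamma(y) \leq \|\Gamma\|\|y\|$ and $p_{\delta_e}(y) = \|y\|$. Our plan is to show that, for $\Gamma \notin \UC(G)$, this seminorm dominates convolution by a central element $z$. We then find one bounded function on which $z$ and a left multiple of $\Gamma$ act in almost the same way.

\begin{lemma}\label{4.1}
Let $\Gamma \in A \setminus \UC(G)$ with $\|\Gamma\| = 1$. Then there is a central element $z \in \ell^1(G)$ such that $r(z)>0$ and
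$$p_\Gamma(y) \geq \|y * z\| \qquad (y \in \ell^1(G)).$$
\end{lemma}

\begin{proof}
Let $\mu = |\Gamma|$. There exist $a>0$ and $h_n \in G$ such that $c_{F_n}(h_n\mu) \geq a$ for all $n$. Let $\lambda$ be a finite quasi-invariant measure on $\beta G$ with $\mu \ll \lambda$, and set
$$p_{n,g} = \frac{d(gh_n\mu)}{d\lambda}, \qquad u_n = \frac{p_{n,e}}{\sum_{t \in F_n} p_{n,t}},$$
with the convention that $0/0 = 0$. Choose a Borel function $v_n$ with $|v_n| = u_n$ and
$$\int v_n \, d(h_n\Gamma) = \int u_n \, d(h_n\mu) = c_{F_n}(h_n\mu) \geq a.$$
For a complex measure $\nu \ll \lambda$, define a function $R_n\nu$ on $G$ by
$$(R_n\nu)(g) = \int v_n(g^{-1}x) \, d\nu(x).$$
Then $R_n(y\nu) = y * R_n\nu$ for finitely supported $y$.

Let $K \subset G$ be finite, and suppose that $K^{-1}K \subset F_n$. For $g \in K$ we have $K \subset gF_n$, and so, almost everywhere,
$$u_n(g^{-1}x) = \frac{p_{n,g}(x)}{\sum_{t \in gF_n} p_{n,t}(x)} \leq \frac{p_{n,g}(x)}{\sum_{t \in K} p_{n,t}(x)} .$$
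Summing over $g \in K$ shows that $\sum_{g \in K} |(R_n\nu)(g)| \leq \|\nu\|$.

After passing to a subsequence, $R_n(h_n\Gamma)$ converges pointwise to a function $\gamma$ with $\gamma(e) \geq a$. By the previous paragraph,
\begin{equation}\label{eq4.1}
\|y * \gamma\| \leq \liminf_{n \to \infty} \|yh_n\Gamma\|
\end{equation}
for every finitely supported $y$. In particular $\gamma \in \ell^1(G)$ and $\|\gamma\| \leq 1$.

Now let $\gamma^*(g) = \overline{\gamma(g^{-1})}$, and put
$$z_m = \frac{1}{|S_m|} \sum_{s \in S_m} \delta_s * \gamma * \gamma^* * \delta_{s^{-1}} .$$
Let $z$ be the pointwise limit of a subsequence of $(z_m)$. Then $z \in \ell^1(G)$ is self-adjoint, it is central by the F{\o}lner property, and $z(e) = \|\gamma\|_2^2 \geq a^2$. Hence $r(z)$ is at least the norm of $z$ as an operator on $\ell^2(G)$, which is at least $a^2$. For finitely supported $y$, applying \eqref{eq4.1} to each $ys$ gives
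$$\sup_{k \in G} \frac{1}{|S_m|} \sum_{s \in S_m} \|ysk\Gamma\| \geq \frac{1}{|S_m|} \sum_{s \in S_m} \|y * \delta_s * \gamma\| \geq \|y * z_m\| .$$
By Fatou's lemma $p_\Gamma(y) \geq \|y * z\|$, and this extends to all $y$ by continuity.
\end{proof}

The next lemma is a sliding hump argument, in the spirit of the weakly wandering sets of Hajian and Kakutani \cite{HK}. Each hump is placed on a set of very small density, and averaging over a F{\o}lner set allows the later humps to avoid most of it.

\begin{lemma}\label{4.2}
Let $\Gamma_1, \Gamma_2 \in A$ be singular and of norm $1$, and let $\eps>0$. Then there exists $f \in \ell^\infty(G)$ with $\|f\| \leq 1$ such that
$$\sup_{k \in G} |\langle yk\Gamma_i, f \rangle| \geq p_{\Gamma_i}(y) - \eps\|y\| \qquad (y \in \ell^1(G), \ i = 1,2).$$
\end{lemma}

\begin{proof}
Let $\eta = \eps/5$. Let $Y$ be a countable set of finitely supported functions that is dense in the unit sphere of $\ell^1(G)$, and enumerate $Y \times \{\Gamma_1, \Gamma_2\}$ as $(y_n, \Lambda_n)_{n \in \N}$. We shall choose pairwise disjoint sets $U_n \subset G$ and elements $k_n \in G$ such that $d(U_n)<2^{-n}\eta$ and such that $\nu_n = y_nk_n\Lambda_n$ satisfies
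\begin{equation}\label{eq4.2}
|\nu_n|(U_n) - |\nu_n|(G \setminus U_n) > p_{\Lambda_n}(y_n) - \eps .
\end{equation}

Suppose that $U_1, \ldots, U_{n-1}$ have been chosen, and let $V$ be their union, so that $d(V)<\eta$. We have $|y_nsk\Lambda_n| \leq \sum_g |y_n(g)| \, gsk|\Lambda_n|$. By Lemma \ref{2.2}(i), for all large $m$ and all $k \in G$,
$$\frac{1}{|S_m|} \sum_{s \in S_m} |y_nsk\Lambda_n|(V) < \eta .$$
By the definition of $p_{\Lambda_n}$, we can choose such an $m$, and an element $k$, for which also
$$\frac{1}{|S_m|} \sum_{s \in S_m} \|y_nsk\Lambda_n\| > p_{\Lambda_n}(y_n) - \eta .$$
Hence there exists $s \in S_m$ such that, with $k_n = sk$,
$$\|\nu_n\| - 2|\nu_n|(V) > p_{\Lambda_n}(y_n) - 3\eta .$$
The measure $\nu_n$ is singular, so Lemma \ref{2.2}(ii) provides $U \subset G$ with $d(U)<2^{-n}\eta$ and $|\nu_n|(G \setminus U)<\eta$. Let $U_n = U \setminus V$. The left-hand side of \eqref{eq4.2} equals $\|\nu_n\| - 2|\nu_n|(G \setminus U_n)$, and $|\nu_n|(G \setminus U_n) < |\nu_n|(V) + \eta$. This proves \eqref{eq4.2}.

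For each $n$, choose $f_n$ supported on $U_n$, with $\|f_n\| \leq 1$ and
$$|\langle \nu_n, f_n \rangle| - |\nu_n|(G \setminus U_n) > p_{\Lambda_n}(y_n) - \eps .$$
Let $f$ be the pointwise sum of the $f_n$. Then $\|f\| \leq 1$, and $f - f_n$ has norm at most $1$ and vanishes on $U_n$. Therefore $|\langle \nu_n, f \rangle| > p_{\Lambda_n}(y_n) - \eps$. This is the required inequality for $y \in Y$, and the general case follows by continuity and homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.3}]
(i) Write $\UC = \UC(G)$, which is a closed ideal by Corollary \ref{3.2}. Assume towards a contradiction that $\Gamma + \UC$ is a non-zero element of $\rad(A/\UC)$. Since $\AC(G) \subset \UC$, we may suppose that $\Gamma$ is singular, and also that $\|\Gamma\| = 1$. Let $z$ be as in Lemma \ref{4.1}, and choose $\eps \in (0,1/2)$ with $2\eps<r(z)$. Applying Lemma \ref{4.2} to $\delta_e$ and $\Gamma$, we obtain $f$ with $\|f\| \leq 1$ such that, for all $y \in \ell^1(G)$,
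\begin{align}
\sup_{k} |\langle yk, f \rangle| &\geq \tfrac12\|y\|, \label{eq4.3} \\
\sup_{k} |\langle yk, \Gamma \cdot f \rangle| &\geq \|y * z\| - \eps\|y\| \geq |\langle y, z \cdot f \rangle| - \eps\|y\| . \label{eq4.4}
\end{align}

By \eqref{eq4.3} and Lemma \ref{2.1}, every $w \in \ell^\infty(G)$ has the form $\Xi \cdot f$ with $\|\Xi\| \leq 2\|w\|$. By \eqref{eq4.4} and the same lemma, $\|z \cdot f - (\Psi \Box \Gamma) \cdot f\| \leq \eps$ for some $\Psi \in A$. Hence
$$z \cdot f = \Phi \cdot f, \qquad \text{where } \Phi = \Psi \Box \Gamma + \Xi \text{ and } \|\Xi\| \leq 2\eps .$$
As $z$ is central, induction gives $z^n \cdot f = \Phi^{\Box n} \cdot f$ for all $n$.

By Proposition \ref{3.3}(i) we have $f = \Theta \cdot w$ for some $w$, and $w = \Upsilon \cdot f$ for some $\Upsilon \in A$. Thus $P = \Theta \Box \Upsilon$ satisfies $P \cdot f = f$. Moreover $P \Box \UC = \{0\}$, by Proposition \ref{3.3}(ii) and the fact that $\UC$ is an ideal. For every $\Lambda \in \UC$ it follows that
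$$z^n \cdot f = P \cdot (z^n \cdot f) = \big(P \Box (\Phi^{\Box n} + \Lambda)\big) \cdot f .$$
On the other hand, centrality and \eqref{eq4.3} give $\|z^n \cdot f\| = \sup_k |\langle z^nk, f \rangle| \geq \frac12\|z^n\|$. Therefore
$$\|z^n\| \leq 2\|P\| \, \|\Phi^{\Box n} + \UC\| \qquad (n \in \N).$$
Since $\Psi \Box \Gamma + \UC$ is in the radical of $A/\UC$, we conclude that
$$r(z) \leq r(\Phi + \UC) = r(\Xi + \UC) \leq 2\eps,$$
a contradiction. So $A/\UC$ is semisimple, and hence $\rad A \subset \UC$.

(ii) Let $\Theta$ be as in Proposition \ref{3.3}. The left ideal $\UC \Box \Theta$ has square zero, and so lies in $\rad A$. Conversely, if $\Psi \Box \Theta \in \rad A$, then $Q_n(\Psi \Box \Theta) \to 0$ by (i). Right multiplication by $\Theta$ is an equivariant isometry, so $Q_n(\Psi) = Q_n(\Psi \Box \Theta)$, and $\Psi \in \UC$.
\end{proof}

\begin{corollary}\label{4.3}
Let $G$ be a countably infinite amenable group. Then the elements of $\rad A$ have no atoms in $\beta G$, and $\rad A$ is not weak*-closed.
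\end{corollary}

\begin{proof}
The action of $G$ on $\beta G$ is free (see \cite[Chapter 6]{HS}). So for $x \in \beta G$ we have $c_F(\delta_x) = 1$ for every $F$, and $\delta_x \notin \UC(G)$. The first statement now follows from Corollary \ref{3.2}(i).

Next take $x$ in the support of an invariant mean $m$. Then $\delta_x$ is a weak*-limit of normalised restrictions of $m$, and these belong to $\UC(G)$. Hence $\delta_x \Box \Theta$ is in the weak*-closure of $\rad A$. By Theorem \ref{1.3}(ii) it is not in $\rad A$.
\end{proof}

\section{When the Radical Has Square Zero}
\noindent
We begin with non-amenable groups. The first paragraph of the next proof is a known argument about compact convex semigroups, used in the construction of injective envelopes; see \cite[Theorem 2.6]{M} and \cite{S}.

\begin{proposition}\label{5.1}
If $(\rad A)^{\Box 2} = \{0\}$, then $G$ is amenable.
\end{proposition}

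\begin{proof}
The means form a compact right topological semigroup $M$, which has a minimal left ideal $L$. Fix $\Phi \in L$. Then $L = M \Box \Phi$ is compact and convex. For $\Lambda \in L$, right multiplication by $\Lambda$ is a continuous affine map of $L$, and so has a fixed point. Its fixed points form a left ideal of $M$, which must be all of $L$. Taking $\Lambda = \Phi$ shows that $\Phi$ is idempotent. Taking $\Lambda = \Psi \Box \Phi$ for $\Psi \in M$, and extending linearly, gives
$$\Phi \Box \Psi \Box \Phi = \langle \Psi, 1 \rangle \Phi \qquad (\Psi \in A).$$

Let $I$ be the ideal $\{\Psi \in A : \langle \Psi, 1 \rangle = 0\}$. The left ideal $I \Box \Phi$ and the right ideal $\Phi \Box I$ have square zero, so both lie in $\rad A$. By hypothesis their product vanishes, and therefore
$$(\delta_g - \delta_e) \Box \Phi \Box (\delta_h - \delta_e) = 0 \qquad (g, h \in G).$$
Thus $\Phi \Box (\delta_h - \delta_e)$ is left-invariant for each $h$. If it is non-zero for some $h$, then its normalised variation is an invariant mean. Otherwise $\Phi$ is a right-invariant mean. In both cases $G$ is amenable.
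\end{proof}

In order to use an abstract nonsingular action, we transfer it to $\beta G$. The tool is the standard averaging argument showing that $L^\infty$-spaces are equivariantly injective for amenable groups.

\begin{lemma}\label{5.2}
Let $G$ be amenable, and let it act nonsingularly on a probability space $(X,\mu)$, with $\mu$ uniformly conservative. For every measurable $W \subset X$, there exist a mean $\Gamma \in \UC(G)$ and a set $B \subset G$ such that
$$(\Gamma \cdot \chi_B)(g) = (g\mu)(W) \qquad (g \in G).$$
\end{lemma}

\begin{proof}
For each pair $F' \subset F$ of finite subsets of $G$ choose $x(F,F') \in G$, in such a way that the sets $F^{-1}x(F,F')$ are pairwise disjoint. Let $B$ be the union of the sets $(F')^{-1}x(F,F')$. For $g \in F$, we have $x(F,F') \in gB$ if and only if $g \in F'$. Hence the sets $gB$ are independent, and the functions $\chi_{gB}$ generate a copy of $C(\{0,1\}^G)$ in $\ell^\infty(G)$. There is therefore a unital equivariant $*$-homomorphism from this subalgebra to $L^\infty(\mu)$ taking $\chi_{gB}$ to $\chi_{gW}$.

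As $L^\infty(\mu)$ is injective, this homomorphism extends to a positive unital map $P_0 \colon \ell^\infty(G) \to L^\infty(\mu)$. Let $P$ be a cluster point, for pointwise weak*-convergence, of the maps $|S_n|^{-1} \sum_{s \in S_n} s \circ P_0 \circ s^{-1}$. Then $P$ is positive, unital and equivariant, and $P\chi_B = \chi_W$. The formula $\langle T\nu, f \rangle = \int Pf \, d\nu$ defines an equivariant contraction $T \colon L^1(\mu) \to A$. The mean $\Gamma = T\mu$ lies in $\UC(G)$ by \eqref{eq3.2} and Lemma \ref{3.1}, and
$$\langle g\Gamma, \chi_B \rangle = \int P\chi_B \, d(g\mu) = (g\mu)(W). \qedhere$$
\end{proof}

For amenable $G$, let $\AC_0(G)$ be the set of elements of $\AC(G)$ that annihilate the almost periodic functions.

\begin{lemma}\label{5.3}
We have $\AC_0(G) \Box \AC(G) = \{0\}$.
\end{lemma}

\begin{proof}
Let $\Gamma \in \AC_0(G)$. By density it is enough to show that $\Gamma \Box \Lambda = 0$ when $\Lambda = um$, with $m$ an invariant mean and $u \in L^2(m)$. For $f \in \ell^\infty(G)$, the function
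$$(\Lambda \cdot f)(g) = \int_{\beta G} f(gx)u(x) \, dm(x)$$
is a coefficient of the unitary representation of $G$ on $L^2(m)$. Split this representation into a sum of finite-dimensional representations and a representation $\pi$ with no non-zero finite-dimensional subrepresentation. Correspondingly $\Lambda \cdot f = \varphi + \psi$, where $\varphi$ is almost periodic and $\psi$ is a coefficient of $\pi$.

Now $|\psi|^2$ is a coefficient of $\pi \otimes \bar\pi$, which has no non-zero invariant vector. So every invariant mean vanishes on $|\psi|^2$. Since $\Gamma \in \AC(G)$, this gives $\langle \Gamma, \psi \rangle = 0$. Also $\langle \Gamma, \varphi \rangle = 0$, and hence $\langle \Gamma \Box \Lambda, f \rangle = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}]
Suppose that (1) holds. Then $G$ is amenable by Proposition \ref{5.1}. Assume that it is not conservatively rigid, and let $(X,\mu)$ satisfy \eqref{eq3.3}.

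We claim that there is a measurable $W \subset X$ for which the invariant means do not all agree on the function $g \mapsto (g\mu)(W)$. Otherwise $|S_n|^{-1}\sum_{s \in S_n} (s\mu)(W)$ converges for every $W$, because each of its cluster values is the value of an invariant mean on this function. By the Vitali--Hahn--Saks theorem the limit is a probability measure that is absolutely continuous with respect to $\mu$. It is invariant, which contradicts \eqref{eq3.3}.

Fix such a set $W$, and let $\Gamma$ and $B$ be as in Lemma \ref{5.2}. There are invariant means $m_1$ and $m_2$ such that $D = m_1 - m_2$ satisfies
$$\langle D \Box \Gamma, \chi_B \rangle = \langle D, \Gamma \cdot \chi_B \rangle \neq 0 .$$
Since $\Psi \Box D = \langle \Psi, 1 \rangle D$ for all $\Psi \in A$, the left ideal $\C D$ has square zero, and $D \in \rad A$. By Theorem \ref{1.3} we have $\Gamma \Box \Theta \in \rad A$ and
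$$\|D \Box (\Gamma \Box \Theta)\| = \|D \Box \Gamma\| \neq 0 .$$
This contradicts (1), so (2) holds.

Suppose next that (2) holds, and let $\Gamma \in \UC(G)$ be non-zero. The normalisation of $\sum_n 2^{-n}g_n|\Gamma|$ is a uniformly conservative quasi-invariant probability measure on $\beta G$. It is therefore equivalent to an invariant probability measure, which is again regular and so is an invariant mean. Thus $\Gamma \in \AC(G)$, and we have proved that
\begin{equation}\label{eq5.1}
\UC(G) = \AC(G).
\end{equation}
Each finite-dimensional irreducible unitary representation of $G$ extends to a weak*-continuous homomorphism of $A$ onto a full matrix algebra, and this vanishes on $\rad A$. So the radical annihilates the coefficients of these representations, and hence all almost periodic functions. Together with Theorem \ref{1.3} and \eqref{eq5.1}, this gives $\rad A \subset \AC_0(G)$.

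Conversely, let $\Gamma \in \AC_0(G)$. By \eqref{eq5.1} the space $\AC(G)$ is an ideal, so Lemma \ref{5.3} shows that $A \Box \Gamma$ has square zero. Thus $\Gamma \in \rad A$, and (3) holds.

Finally, (3) implies (1) by Lemma \ref{5.3}.
\end{proof}

\section{Conservatively Rigid Groups}
\noindent
In this section we apply Theorem \ref{1.2}, beginning with the necessary conditions.

\begin{proof}[Proof of Theorem \ref{1.4}]
By Theorem \ref{1.2}, $G$ is amenable and conservatively rigid.

(i) Suppose that no sequence of conjugates of a subgroup $H$ converges to a finite subgroup. By compactness of the space of subgroups, $\inf_h |F_n \cap hHh^{-1}| \to \infty$. The point mass $\mu$ at $H \in G/H$ satisfies $c_F(h\mu) = |F \cap hHh^{-1}|^{-1}$, so it is uniformly conservative. Hence $G/H$ carries an invariant probability measure, and is finite.

(ii) Let $G$ preserve a probability measure $\nu$ on a standard Borel space $Y$, and write $G_y$ for the stabiliser of $y$. If (ii) fails, then after restricting to an invariant set we may assume that all orbits and all stabilisers are infinite. Let $G$ act on the first coordinate of $X = \{(y',y) : y' \in Gy\}$, and let $\mu$ be the copy of $\nu$ on the diagonal. Then
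$$c_F(h\mu) = \int_Y |F \cap G_{hy}|^{-1} \, d\nu(y) = \int_Y |F \cap G_y|^{-1} \, d\nu(y),$$
so $\mu$ is uniformly conservative. Hence $\sum_n 2^{-n}g_n\mu$ is equivalent to an invariant probability measure. The conditional measures of the latter over the second coordinate are almost surely invariant probability measures on infinite orbits, which is impossible.

(iii) Assume that $\Delta$ is infinite. The centraliser of a finite subset of $\Delta$ has finite index. We can therefore choose inductively commuting elements $a_1, a_2, \ldots \in \Delta$ such that distinct finite sets of them have distinct products. Let $E_k$ be the set of the $2^k$ products of subsets of $\{a_2, a_4, \ldots, a_{2k}\}$, and let $u_k$ be the uniform probability measure on $E_k$. Put $\Gamma = \lim_{k \to \mathcal U} u_k$, for a free ultrafilter $\mathcal U$. The set $E = \bigcup_k E_k$ has $\Gamma(E) = 1$, and its translates $a_1E, a_3E, \ldots$ are pairwise disjoint. Hence $\Gamma \notin \AC(G)$.

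For each $k$ we have $\Gamma = u_k \Box \Gamma_k$ for some mean $\Gamma_k$. Let $N(x)$ be the number of ways of writing $x$ as a product of two elements of $E_k$. Then $\sum_x N(x) = 4^k$, and $N$ is supported on at most $3^k$ points. By Lemma \ref{3.1}(i), \eqref{eq3.1}, \eqref{eq3.2} and the Cauchy--Schwarz inequality,
$$c_{E_k^{-1}E_k}(\Gamma) \leq 2\rho_{E_k}(\Gamma) \leq 2q_{E_k}(u_k) = 2 \cdot 4^{-k} \sum_x N(x)^{1/2} \leq 2\big(\sqrt3/2\big)^k .$$
The union $F$ of the conjugates of $E_k^{-1}E_k$ is finite, and $c_F(h\Gamma) = c_F(\Gamma)$ for all $h \in G$. So $\Gamma \in \UC(G)$, contradicting \eqref{eq5.1}. Thus $\Delta$ is finite.

Now suppose that $\Delta \leq K \lhd M \leq G$, where $[G:M]<\infty$. Then $K$ has finitely many conjugates in $G$, so by (i) it is finite or of finite index. If it is finite, then each of its elements has a finite conjugacy class, and $K = \Delta$. Induction along a subnormal series shows that $G/\Delta$ is hereditarily just infinite.
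\end{proof}

We next give a sufficient condition for conservative rigidity.

\begin{proposition}\label{6.1}
Let $N \lhd H \leq G$, with $N$ finite and $[G:H]<\infty$. Suppose that $H/N$ is the union of an increasing sequence of finite groups $T_n$ such that, for each $g \neq e$ in $H/N$,
$$\max_\chi |\chi(g)|/\chi(e) \to 0 \qquad \text{as } n \to \infty,$$
where $\chi$ ranges over the non-trivial irreducible characters of $T_n$. Then $G$ is amenable and conservatively rigid.
\end{proposition}

\begin{proof}
The group $G$ is locally finite, and hence amenable. Assume that $(X,\mu)$ satisfies \eqref{eq3.3}. By averaging, we may suppose that $\mu$ is $N$-invariant. Let $\pi$ be the Koopman representation on $L^2(\mu)$, let $\xi$ be the constant function $1$, and put $\varphi(g) = \langle \pi(g)\xi, \xi \rangle \geq 0$.

If $\zeta \neq 0$ were an $H$-invariant vector, then the sum of the finitely many translates of $|\zeta|^2\mu$ would contradict \eqref{eq3.3}. So $H/N$ acts on the space of $N$-fixed vectors, which contains $\xi$, with no non-zero invariant vector. The projection of $\xi$ onto the $T_n$-fixed vectors therefore tends to $0$. For $g \in T_n$, the operator $|T_n|^{-1}\sum_{h \in T_n} \pi(h^{-1}gh)$ acts on the $\chi$-isotypic subspace as the scalar $\chi(g)/\chi(e)$. It follows that
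\begin{equation}\label{eq6.1}
\frac{1}{|T_n|} \sum_{h \in T_n} \varphi(h^{-1}gh) \to 0 \qquad (g \in H \setminus N).
\end{equation}

Let $S \subset G$ be finite and non-empty, and let $b = [G:H]\,|N|$. There exists $S' \subset S$ with $|S'| \geq |S|/b$ such that $s^{-1}s' \in H \setminus N$ for all distinct $s, s' \in S'$. For $h \in H$, write $p_s = d(sh\mu)/d\mu$, so that $\int (p_sp_{s'})^{1/2} \, d\mu = \varphi(h^{-1}s^{-1}s'h)$. Then
$$|S| \, q_S(h\mu) \geq \int \max_{s \in S'} p_s \, d\mu \geq |S'| - \sum_{s \neq s' \in S'} \varphi(h^{-1}s^{-1}s'h).$$
By \eqref{eq6.1}, the last sum can be made arbitrarily small by choosing $h$. Thus $\sup_h q_S(h\mu) \geq 1/b$ for every $S$. By \eqref{eq3.1} and Lemma \ref{3.1}(ii), $\mu$ is not uniformly conservative, a contradiction.
\end{proof}

For Theorem \ref{1.5} we need the following published results.
\begin{enumerate}
\item[\rm (a)] A linear group with no non-abelian free subgroup has a soluble normal subgroup with locally finite quotient \cite{Ti}.
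\item[\rm (b)] The quotient of a linear group by a finite normal subgroup is linear. A locally soluble linear group is soluble. If a prime $p$ differs from the characteristic, then every linear $p$-group is Chernikov, and so is finite if it is residually finite. For these facts see \cite{We}.
\item[\rm (c)] A finite group is soluble if its order is odd \cite{FT}, or if its order is prime to $15$ \cite{Tho}.
\item[\rm (d)] The infinite simple periodic linear groups are the simple groups of Lie type over infinite locally finite fields. Each is the union of a chain of finite simple groups of a fixed Lie type, over fields whose orders tend to infinity \cite{Be,Bo,HSh,Th}.
\item[\rm (e)] There is a constant $C$ such that $|\chi(g)|/\chi(e) \leq Cq^{-1/2}$ whenever $\chi$ is a non-trivial irreducible character, and $g$ a non-identity element, of a finite simple group of Lie type over the field of order $q$ \cite{Gl}.
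\end{enumerate}

\begin{proof}[Proof of Theorem \ref{1.5}]
If $N$ and $H$ exist, then Proposition \ref{6.1} applies by (d) and (e). The radical then has square zero by Theorem \ref{1.2}.

Conversely, suppose that the radical has square zero. By Theorems \ref{1.2} and \ref{1.4}, $G$ is amenable, $\Delta$ is finite, and $L = G/\Delta$ is hereditarily just infinite. Since $\Delta$ is finite, $L$ has trivial FC-centre, and by (b) it is linear. A non-trivial abelian normal subgroup of $L$ would have finite index, and so would lie in the FC-centre. Hence $L$ has no non-trivial soluble normal subgroup, and it is locally finite by (a).

Assume that $L$ is residually finite. For each $p \in \{2,3,5\}$ other than the characteristic, choose a maximal $p$-subgroup $P_p$ of $L$. It is finite by (b). Every $p$-element of $L$ is conjugate into $P_p$, by Sylow's theorem in a finite subgroup containing both. Choose a normal subgroup $M$ of finite index that meets each $P_p$ trivially. Then $M$ has no element of order $p$ for any of these primes. By (c) it is locally soluble, and by (b) it is soluble, a contradiction.

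The intersection $R$ of the subgroups of finite index in $L$ is therefore non-trivial, and so has finite index. Any non-trivial normal subgroup of $R$ has finite index in $L$, and hence contains $R$. Thus $R$ is an infinite simple periodic linear group, and it is of Lie type by (d). Take $N = \Delta$, and let $H$ be the preimage of $R$ in $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} M.\ Ab\'ert, Y.\ Glasner, and B.\ Vir\'ag, Kesten's theorem for invariant random subgroups, \emph{Duke Math. J.} \textbf{163} (2014), 465--488.

\bibitem{Be} V.\ V.\ Belyaev, Locally finite Chevalley groups, \emph{Studies in group theory}, Sverdlovsk (1984), 39--50.

\bibitem{Bo} A.\ V.\ Borovik, Embeddings of finite Chevalley groups and periodic linear groups, \emph{Sibirsk. Mat. Zh.} \textbf{24} (1983), 26--35.

\bibitem{CY} P.\ Civin and B.\ Yood, The second conjugate space of a Banach algebra as an algebra, \emph{Pacific J. Math.} \textbf{11} (1961), 847--870.

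\bibitem{D} H.\ G.\ Dales, \emph{Banach algebras and automatic continuity}, Clarendon Press, Oxford, 2000.

\bibitem{DL} H.\ G.\ Dales and A.\ T.-M.\ Lau, The second duals of Beurling algebras, \emph{Mem. Amer. Math. Soc.} \textbf{177} (2005), no.\ 836.

\bibitem{FT} W.\ Feit and J.\ G.\ Thompson, Solvability of groups of odd order, \emph{Pacific J. Math.} \textbf{13} (1963), 775--1029.

\bibitem{GHL} Y.\ Glasner, T.\ Hartnick, and W.\ Lederle, Elementwise conservative actions and new constructions of boomerang subgroups, arXiv:2512.20596.

\bibitem{Gl} D.\ Gluck, Sharper character value estimates for groups of Lie type, \emph{J. Algebra} \textbf{174} (1995), 229--266.

\bibitem{Gra} E.\ E.\ Granirer, The radical of $L^\infty(G)^*$, \emph{Proc. Amer. Math. Soc.} \textbf{41} (1973), 321--324.

\bibitem{HK} A.\ B.\ Hajian and S.\ Kakutani, Weakly wandering sets and invariant measures, \emph{Trans. Amer. Math. Soc.} \textbf{110} (1964), 136--151.

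\bibitem{HSh} B.\ Hartley and G.\ Shute, Monomorphisms and direct limits of finite groups of Lie type, \emph{Quart. J. Math. Oxford} \textbf{35} (1984), 49--71.

\bibitem{HZ} B.\ Hartley and A.\ E.\ Zalesskii, Confined subgroups of simple locally finite groups and ideals of their group rings, \emph{J. London Math. Soc.} \textbf{55} (1997), 210--230.

\bibitem{HS} N.\ Hindman and D.\ Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, second edition, de Gruyter, Berlin, 2012.

\bibitem{M} A.\ Marrakchi, On the weak relative Dixmier property, arXiv:1907.00615.

\bibitem{N} B.\ H.\ Neumann, Groups covered by permutable subsets, \emph{J. London Math. Soc.} \textbf{29} (1954), 236--248.

\bibitem{S} T.\ Sinclair, A short proof of the existence of the injective envelope of an operator space, arXiv:2507.10931.

\bibitem{Th} S.\ Thomas, The classification of the simple periodic linear groups, \emph{Arch. Math.} \textbf{41} (1983), 103--116.

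\bibitem{Tho} J.\ G.\ Thompson, Nonsolvable finite groups all of whose local subgroups are solvable, \emph{Bull. Amer. Math. Soc.} \textbf{74} (1968), 383--437.

\bibitem{Ti} J.\ Tits, Free subgroups in linear groups, \emph{J. Algebra} \textbf{20} (1972), 250--270.

\bibitem{We} B.\ A.\ F.\ Wehrfritz, \emph{Infinite linear groups}, Springer, Berlin, 1973.

\bibitem{W1} J.\ T.\ White, The radical of the bidual of a Beurling algebra, \emph{Q. J. Math.} \textbf{69} (2018), 975--993.

\bibitem{W2} J.\ T.\ White, Algebras associated with invariant means on the subnormal subgroups of an amenable group, arXiv preprint, 2020.

\bibitem{W3} J.\ T.\ White, Radicals of biduals of Beurling algebras can be different for the two Arens products, arXiv:2602.02764.

\end{thebibliography}
\end{document}
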